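# Adaptive estimation for bifurcating Markov chains at an arbitrary ergodicity rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first prove Bernstein-type inequalities for bifurcating Markov chains that hold for every uniform ergodicity rate $\rho<1$. The earlier inequalities of Bitseki Penda, Hoffmann and Olivier need $\rho<1/2$ and lose a logarithmic factor for triples. We then study adaptive estimation over Besov balls in $L^p$-loss, for every $\rho<1$ and without uniform ergodicity. From $n$ generations, the minimax rate for the invariant density is the larger of the i.i.d. rate and $\rho^n$. If the mean transition is Hilbert–Schmidt, an extrapolation across generations removes the term $\rho^n$. The transition densities can be estimated at the i.i.d. rate for every $\rho$. Away from the boundary between the dense and sparse zones, upper and lower bounds match up to constants.

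**Mathematics Subject Classification (2020):** 62G05, 62M05, 60E15, 60J80.

**Keywords:** bifurcating Markov chains, deviation inequalities, adaptive estimation, minimax rates, extrapolation.

## 1. Introduction

### 1.1. Bifurcating Markov chains

A bifurcating Markov chain (BMC) describes a trait transmitted in a population where each individual has two children. Guyon [12] developed the general model, following the autoregressive model for cell lineages of Cowan and Staudte [9].

Write $\mathbb G_m=\{0,1\}^m$ and $\mathbb T_n=\bigcup_{m\le n}\mathbb G_m$. The root is $\emptyset$, the children of $u$ are $u0$ and $u1$, and $|u|$ is the generation of $u$. Let $\mathcal P$ be a Markov kernel from a measurable space $\mathcal S$ to $\mathcal S^2$, and set $\mathcal Pg(x)=\int g(x,y,z)\mathcal P(x,dy\,dz)$.

**Definition 1.** A family $(X_u)$ is a BMC with transition $\mathcal P$ for a filtration $(\mathcal F_m)$ if each $X_u$ is $\mathcal F_{|u|}$-measurable and, given $\mathcal F_m$, the pairs $(X_{u0},X_{u1})$, $u\in\mathbb G_m$, are independent with laws $\mathcal P(X_u,\cdot)$.

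The *mean transition* $\mathcal Q$ is the average of the two marginals of $\mathcal P$. It is the transition of the trait $(Y_m)$ along a uniformly chosen lineage. We denote its invariant law by $\nu$ and its geometric ergodicity rate by $\rho$. We observe $(X_u)_{u\in\mathbb T_n}$ and write
$$N=|\mathbb T_n|=2^{n+1}-1,\qquad \mu_m(g)=2^{-m}\sum_{u\in\mathbb G_m}g(X_u),\qquad \Delta_u=(X_u,X_{u0},X_{u1}).$$

### 1.2. Objectives

Bitseki Penda, Hoffmann and Olivier [6] proved Bernstein-type inequalities for BMC and used them to estimate the densities of $\nu$, $\mathcal Q$ and $\mathcal P$ adaptively. They assume uniform ergodicity with $\rho<1/2$, and so do Bitseki Penda and Roche [7] in their work on bandwidth selection. The Hoeffding-type inequalities of [5] allow larger $\rho$, but they ignore the variance, which is essential for density estimation.

The closest result beyond $1/2$ is due to Bitseki Penda and Delmas [4]. They prove a pointwise central limit theorem for a kernel estimator of $\nu$, with a restriction on the bandwidth when $\rho>1/\sqrt2$. They also suggest that the non-asymptotic theory of [6, 7] should extend to $\rho\in(1/2,1)$.

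We address three questions.

**1)** What is the Bernstein inequality for a general $\rho<1$?

**2)** How do the minimax rates depend on $\rho$, and are the logarithmic losses of [6] necessary?

**3)** Empirical means converge slowly when $\rho>1/\sqrt2$. Can other estimators do better?

### 1.3. Main results and organisation of the paper

Section 2 contains the deviation inequalities. Theorem 4 gives a Bernstein inequality of the i.i.d. form for $\rho<1/\sqrt2$, with a variance correction of the right order beyond that value. Theorem 5 shows that, for Hilbert–Schmidt kernels, an *extrapolated mean* has i.i.d.-type deviations for every $\rho<1$.

Section 3 treats estimation. Let $r_{n,d}$ be the rate defined in (3). It equals $N^{-\alpha_d}$ in the dense zone and $(\log N/N)^{\alpha_d}$ in the sparse zone.

| Target | Bound in [6] (uniform ergodicity, $\rho<1/2$) | Minimax rate obtained here (any $\rho<1$) |
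|---|---|---|
| $\nu$ | $(\log N/N)^{\alpha_1}$ | $\max(r_{n,1},\rho^n)$ |
| $\nu$, with $\mathcal Q$ Hilbert–Schmidt | $(\log N/N)^{\alpha_1}$ | $r_{n,1}$ |
| $\mathcal Q$ | $((\log N)^2/N)^{\alpha_2}$ | $r_{n,2}$ |
| $\mathcal P$ | $((\log N)^2/N)^{\alpha_3}$ | $r_{n,3}$ |

These results allow a Lyapunov weight in the ergodicity assumption, a relaxation left open in [6]. On the boundary between the two zones we do not determine the logarithmic factor, and our power of $\log N$ there is larger than the one stated in [6].

Several of our tools have earlier sources.

- The martingale decomposition across generations is that of [5, 6].
- Cancelling slow modes by combining successive terms goes back to Aitken and Shanks [16]. Our data-driven choice of weights is in the spirit of adaptive filtering [13].
- Roch and Rohe [15] showed, for reversible tree-indexed chains on a finite space, that generalised least squares based on the covariance of the sample has variance $O(1/N)$ beyond the threshold $1/\sqrt2$. Theorem 5 needs no finite state space, no reversibility and no model for the covariance.
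- Rank-dependent thresholds come from [1, 3].
- Estimating a transition without forming a quotient is done in [14], and binning a random design in [2].

Section 4 applies the results to autoregressive models. The proofs are in Section 5 and the Appendix.

## 2. Deviation inequalities for empirical means

We write $|g|_\infty$ for the supremum norm and $\|Z\|_q=\mathbb E[|Z|^q]^{1/q}$. Constants hidden in $\lesssim$ depend only on the parameters in the assumptions and on tuning constants. They never depend on $n$ or on a test function.

**Assumption 2.** The kernel $\mathcal Q$ has an invariant probability $\nu$. There are $\rho\in(0,1)$ and $V:\mathcal S\to[1,\infty)$ such that, for all bounded $g$,
$$|\mathcal Q^mg(x)-\nu(g)|\le |g|_\infty V(x)\rho^m,\qquad x\in\mathcal S,\ m\ge0.$$
Moreover, $\sup_m\|V(Y_m)\|_q<\infty$ for every $q<\infty$.

The assumption made in [6] is the case of a constant $V$ with $\rho<1/2$. The next assumption is used only in the extrapolation results.

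**Assumption 3.** We have $\mathcal Q(x,dy)=k(x,y)\mathfrak m(dy)$ for some probability $\mathfrak m$. With $W(x)=\|k(x,\cdot)\|_{L^2(\mathfrak m)}$, the quantities $\|W\|_{L^2(\mathfrak m)}$, $\|V\|_{L^2(\mathfrak m)}$ and $\sup_m\mathbb E[W(Y_m)]$ are at most $H<\infty$.

For constant $V$, this holds with $W$ bounded as soon as $\mathcal Q$ has a bounded density with respect to a finite measure. A similar square-integrability condition appears in [4].

For bounded $g:\mathcal S^3\to\mathbb R$, set
$$v(g)=|\mathcal Q(\mathcal Pg^2)|_\infty,\qquad w(g)=|\mathcal Q(\mathcal Pg)|_\infty,\qquad \Gamma_n=\sum_{r=0}^n(2\rho^2)^r.$$
Jensen's inequality gives $w(g)^2\le v(g)$. A function on $\mathcal S$ is regarded as a function of the first coordinate, and then $v(g)=|\mathcal Qg^2|_\infty$.

**Theorem 4.** *Suppose that Assumption 2 holds with $V\equiv R$. There is an absolute constant $\kappa>0$ such that, for all bounded $g$, $n\ge1$, $\delta>0$ and $\mathbb A\in\{\mathbb G_n,\mathbb T_n\}$,*
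$$\mathbb P\Big(\Big|\frac1{|\mathbb A|}\sum_{u\in\mathbb A}g(\Delta_u)-\nu(\mathcal Pg)\Big|\ge\delta\Big)\le12\exp\Big(\frac{-\kappa|\mathbb A|\delta^2}{v(g)+R^2\Gamma_nw(g)^2+|g|_\infty\delta}\Big).$$

We now define the extrapolated mean. Fix an integer $K\ge1$ and $A\ge1$, and let
$$\mathcal A(K,A)=\Big\{a\in\mathbb R^{K+1}:\ \sum_{l=0}^Ka_l=1,\ \sum_{l=0}^K|a_l|\le A\Big\}.$$
For $n>2K$ and bounded $g:\mathcal S\to\mathbb R$, put
$$x_i=\mu_{n-2K+i}(g)\quad(0\le i\le2K),\qquad (a\star x)_i=\sum_{l=0}^Ka_lx_{i+l}\quad(0\le i\le K).$$
Choose the weights that make the filtered sequence as flat as possible:
$$\hat a\in\operatorname*{argmin}_{a\in\mathcal A(K,A)}\ \max_{0\le i\le K}|(a\star x)_i-(a\star x)_0|,\qquad \tilde\mu_n(g)=(\hat a\star x)_0.\tag{1}$$
This is a linear program. In case of ties, we take the minimiser of least Euclidean norm.

**Theorem 5.** *Suppose that Assumptions 2 and 3 hold. Let $q\ge2$ and*
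$$K\ge K_0=\lceil4^{q+2}H^2\rceil,\qquad A\ge A_0=\big(2/(1-\rho)\big)^{K_0}.\tag{2}$$
*The following hold for all $n>2K$ and all bounded $g:\mathcal S\to\mathbb R$.*

**(i)** *We have $\|\tilde\mu_n(g)-\nu(g)\|_q\lesssim\sqrt{v(g)/N}+|g|_\infty/N$.*

**(ii)** *If $W\le H$, there are $C,\kappa'>0$, independent of $n$ and $g$, such that for all $\delta>0$,*
$$\mathbb P\big(|\tilde\mu_n(g)-\nu(g)|\ge\delta\big)\le C\exp\Big(\frac{-\kappa'N\delta^2}{v(g)+|g|_\infty\delta}\Big).$$

We add three comments.

**1)** In the setting of [6], $v(g)\le|\mathcal Q|_{\mathcal D}|\mathcal Pg^2|_1$ in the notation of that paper. Also, $\Gamma_n$ is bounded when $\rho<1/\sqrt2$. Up to constants and the prefactor, Theorem 4 therefore contains Theorems 4 and 5 of [6]. It keeps only the first of their variance terms, and it removes the factor $1/n$ from the exponent of their Theorem 5(ii).

**2)** The order of $\Gamma_n$ cannot be improved. Let $\mathcal S=\{-1,1\}$ and $g(x)=x$, and let each child independently keep its parent's sign with probability $(1+\rho)/2$. By (6) below, $\mu_n(g)$ has variance $(1-\rho^2)2^{-n}\Gamma_{n-1}$ given the root.

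**3)** The estimator (1) uses only upper bounds on $H$ and $\rho$. We have not tried to optimise the values in (2), which are far too large for practical use.

## 3. Statistical estimation

Let $\mathcal D=[0,1]\subseteq\mathcal S\subseteq\mathbb R$. Any other compact interval reduces to this one by an affine change of variable. Functions on $\mathcal D^d$ are extended by zero, and $|g|_p$ is the norm of $L^p(\mathcal D^d)$.

**Assumption 6.** We have $\mathcal Q(x,dy)=\mathcal Q(x,y)dy$, with $\mathcal Q(x,y)\le B$ for $x\in\mathcal S$ and $y\in\mathcal D$.

Then $\nu$ has the density $\nu(y)=\int\nu(dx)\mathcal Q(x,y)$. For $1\le p<\infty$, the risk of an estimator is $\mathcal R_p(\hat f,f)=\mathbb E[|\hat f-f|_p^p]^{1/p}$.

### 3.1. Wavelets and thresholding

For $d=1,2,3$, let $(\psi_\lambda)$ be an orthonormal basis of $L^2(\mathcal D^d)$ made of tensor products of $C^1$ boundary-corrected wavelets [8]. Let $\Lambda_j$, $j\ge0$, be the indices of level $j$, with the scaling functions included in $\Lambda_0$. The sizes $M_j=|\Lambda_j|\asymp2^{jd}$ are nondecreasing. We write $|\lambda|=j$ for $\lambda\in\Lambda_j$, $x_{[j]}=(x_\lambda)_{\lambda\in\Lambda_j}$ and $f_\lambda=\langle f,\psi_\lambda\rangle$. We use two standard properties.

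**(W1)** At level $j$, each $\psi_\lambda$ is supported in a cube of side $\lesssim2^{-j}$, has supremum norm $\lesssim M_j^{1/2}$, and has Lipschitz constant $\lesssim2^jM_j^{1/2}$. The supports at a given level have bounded overlap.

**(W2)** We have $|\sum_{\lambda\in\Lambda_j}x_\lambda\psi_\lambda|_p\asymp M_j^{1/2-1/p}|x_{[j]}|_{\ell^p}$. The projections onto the first $j$ levels are bounded on $L^p$, uniformly in $j$.

Fix a maximal smoothness $\sigma$. For $\pi\in(0,\infty]$ and $d/\pi<s\le\sigma$, let $\mathcal B^s_\pi(L)$ be the set of continuous $f$ on $\mathcal D^d$ such that
$$|f_{[j]}|_{\ell^\pi}\le LM_j^{-(s/d+1/2-1/\pi)}\quad\text{for all }j.$$
For sufficiently regular wavelets, this is a ball of the Besov space $B^s_{\pi,\infty}$. Set
$$\alpha_d=\min\Big\{\frac s{2s+d},\frac{s+d/p-d/\pi}{2s+d-2d/\pi}\Big\},\qquad \varepsilon_d=\pi\Big(\frac sd+\frac12\Big)-\frac p2.$$
The first term is the minimum in the dense zone $\varepsilon_d>0$, and the second in the sparse zone $\varepsilon_d<0$. Define
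$$r_{n,d}=\begin{cases}N^{-\alpha_d}&\text{if }\varepsilon_d>0,\\ (\log N/N)^{\alpha_d}&\text{if }\varepsilon_d<0,\\ (\log N)(\log N/N)^{\alpha_d}&\text{if }\varepsilon_d=0.\end{cases}\tag{3}$$

Let $J$ be the largest level with $M_J\le N/\log N$. For a constant $c\ge1$, put
$$\tau_{j,k}=c\sqrt{\frac{\log(e\bar M_j/k)}N},\qquad \bar M_j=\max\{M_j,N^{1/(2\sigma+1)}\},\qquad1\le k\le M_j.$$
Given $y=(y_\lambda)_{|\lambda|\le J}$, let $\mathrm{rk}(\lambda)$ be the rank of $|y_\lambda|$ within its level, in decreasing order, with ties broken in a fixed way. Define
$$\hat y_\lambda=\operatorname{sign}(y_\lambda)\big(|y_\lambda|-\tau_{|\lambda|,\lceil\mathrm{rk}(\lambda)/2\rceil}\big)_+,\qquad \mathcal T(y)=\sum_{|\lambda|\le J}\hat y_\lambda\psi_\lambda.\tag{4}$$
None of the estimators below depends on $(s,\pi,L)$. All bounds are stated for $n$ large enough.

### 3.2. Estimation of the invariant density $\nu$

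We threshold either the empirical or the extrapolated coefficients:
$$\hat\nu_n=\mathcal T\big((\mu_n(\psi_\lambda))_\lambda\big),\qquad \tilde\nu_n=\mathcal T\big((\tilde\mu_n(\psi_\lambda))_\lambda\big).$$

**Theorem 7.** *Suppose that Assumptions 2 and 6 hold and that $\nu\in\mathcal B^s_\pi(L)$. If $c$ is large enough, depending only on $B,p,\sigma$ and the basis, then*
$$\mathcal R_p(\hat\nu_n,\nu)\lesssim r_{n,1}+\rho^n.$$

**Theorem 8.** *Suppose in addition that Assumption 3 holds, and that $K,A$ satisfy (2) with $q=\max(p,2)$. If $c$ is large enough, depending also on $K$ and $A$, then for every $\rho<1$,*
$$\mathcal R_p(\tilde\nu_n,\nu)\lesssim r_{n,1}.$$

The estimator $\hat\nu_n$ adapts to $\rho$ as well as to the smoothness. Theorem 10 will show that the term $\rho^n$ is necessary in Theorem 7. The transition for estimating $\nu$ thus occurs at $\rho=2^{-\alpha_1}$, which is strictly larger than $1/\sqrt2$. Neither theorem assumes any smoothness of $\mathcal Q$.

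### 3.3. Estimation of the densities of $\mathcal Q$ and $\mathcal P$

Partition $\mathcal D$ into intervals $I$ of length $h=2^{-\lfloor n/2\rfloor}$. Let $\mathbb U_I=\{u\in\mathbb G_{n-1}:X_u\in I\}$ and $N_I=|\mathbb U_I|$. For $g$ on $\mathcal D^d$, set
$$y^{(d)}(g)=\sum_{I:\,N_I>0}\frac1{N_I}\sum_{u\in\mathbb U_I}\int_Ig_u(x)\,dx,\tag{5}$$
where
$$g_u(x)=\begin{cases}\frac12\big(g(x,X_{u0})+g(x,X_{u1})\big)&\text{if }d=2,\\ g(x,X_{u0},X_{u1})&\text{if }d=3.\end{cases}$$
The estimators are $\hat{\mathcal Q}_n=\mathcal T((y^{(2)}(\psi_\lambda))_\lambda)$ and $\hat{\mathcal P}_n=\mathcal T((y^{(3)}(\psi_\lambda))_\lambda)$.

**Theorem 9.** *Suppose that Assumptions 2 and 6 hold and that $\nu\ge m_0>0$ on $\mathcal D$. Let $c$ be large enough, depending only on $B,m_0,p,\sigma$ and the basis.*

**(i)** *If $\mathcal Q\in\mathcal B^s_\pi(L)$ on $\mathcal D^2$, then $\mathcal R_p(\hat{\mathcal Q}_n,\mathcal Q)\lesssim r_{n,2}$.*

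**(ii)** *If $\mathcal P$ has a density whose restriction to $\mathcal D^3$ belongs to $\mathcal B^s_\pi(L)$ and is bounded by $B$, then $\mathcal R_p(\hat{\mathcal P}_n,\mathcal P)\lesssim r_{n,3}$.*

No smoothness of $\nu$ is needed. The boundedness in (ii) follows from $s>3/\pi$, and $B$ serves only to calibrate $c$.

### 3.4. Lower bounds

Take $\mathcal S=\mathbb R$, $\rho\in(0,1)$ and $L$ large enough. Let $f$ denote $\nu$, $\mathcal Q$ or $\mathcal P$ for $d=1,2,3$ respectively. Let $\mathcal C_d$ be the class of BMC such that:

- the root is uniform on $\mathcal D$;
- Assumption 2 holds with $V\equiv2$, and Assumption 6 with $B=2$;
- $f\in\mathcal B^s_\pi(L)$ and $f\le2$ on $\mathcal D^d$.

Let $\mathcal C'_d$ be the subclass in which $\nu\ge1/2$ on $\mathcal D$ and Assumption 3 holds with $H=2$.

**Theorem 10.** *With infima taken over all estimators based on $(X_u)_{u\in\mathbb T_n}$:*

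**(i)** $\displaystyle\inf_{\hat\nu}\sup_{\mathcal C_1}\mathcal R_p(\hat\nu,\nu)\ge\tfrac12(1-\rho)\rho^{n+1}$;

**(ii)** $\displaystyle\inf_{\hat f}\sup_{\mathcal C'_d}\mathcal R_p(\hat f,f)\gtrsim r_{n,d}$ *for $d=1,2,3$, provided $\varepsilon_d\ne0$.*

Theorems 7, 8 and 9 are therefore optimal up to constants when $\varepsilon_d\ne0$. Part (i) also shows that Assumption 3 cannot simply be dropped from Theorem 8. Part (ii) is of a classical type (compare [6, 10]), and we prove it in order to cover our classes.

## 4. Applications

Consider the bifurcating autoregressive process $X_{ui}=f_i(X_u)+\sigma_i(X_u)e_{ui}$, $i=0,1$, where the pairs $(e_{u0},e_{u1})$ are i.i.d.

### 4.1. Bounded regression functions

Suppose that the $f_i$, $\sigma_i$ and $1/\sigma_i$ are bounded. Suppose also that the marginal noise densities are positive, continuous and $O(|y|^{-1-\eta})$ for some $\eta>0$. Then
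$$\underline G(y)\le\mathcal Q(x,y)\le\overline G(y)$$
for some positive, continuous, bounded and integrable functions $\underline G,\overline G$.

The lower bound is a Doeblin condition. It gives Assumption 2 with $V\equiv2$ and some $\rho<1$, and it gives $\nu\ge\underline G$. The upper bound gives Assumption 6, and Assumption 3 with $\mathfrak m$ proportional to $\overline G$ and $W$ bounded. Theorems 5, 8 and 9 thus apply to smooth targets. The quantitative minorisation that [6] imposes to force $\rho<1/2$ is not needed.

### 4.2. The linear Gaussian model

Let $\mathcal Q(x,\cdot)=\mathcal N(ax,1-a^2)$ with $0<|a|<1$, and let the root be deterministic. This chain is not uniformly ergodic, and $\nu=\mathcal N(0,1)$. Since $\mathcal Q^m(x,\cdot)=\mathcal N(a^mx,1-a^{2m})$, Pinsker's inequality gives Assumption 2 with $\rho=|a|$ and $V(x)=C_a(1+|x|)$. With $\mathfrak m=\nu$ one finds, as in [4],
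$$W(x)=(1-a^4)^{-1/4}\exp\Big(\frac{a^2x^2}{2(1+a^2)}\Big).$$
The coefficient of $x^2$ is less than $1/4$, so Assumption 3 holds. Hence $\tilde\mu_n(g)$ converges at rate $N^{-1/2}$ for every $a$. In contrast, $\mu_n(g)$ in general has a bias of order $|a|^n$, which is much larger when $a^2>1/2$.

## 5. Proofs

### 5.1. Preliminaries

For bounded $\phi$ and $k\ge1$, put
$$\xi_k(\phi)=\mu_k(\phi)-\mu_{k-1}(\mathcal Q\phi)=\frac1{2^{k-1}}\sum_{u\in\mathbb G_{k-1}}\Big(\frac{\phi(X_{u0})+\phi(X_{u1})}2-\mathcal Q\phi(X_u)\Big).$$
Telescoping gives
$$\mu_m(\phi)=\mathcal Q^m\phi(X_\emptyset)+\sum_{k=1}^m\xi_k(\mathcal Q^{m-k}\phi).\tag{6}$$

**Lemma 11.** *For $q\ge2$, $\theta\in\mathbb R$ and $t>0$, and with $C$ an absolute constant:*

**(a)** $\|\xi_k(\phi)\|_q\le C_q2^{-k/2}\|\phi(Y_k)\|_q$;

**(b)** $\mathbb E[e^{\theta\xi_k(\phi)}\mid\mathcal F_{k-1}]\le\exp(\theta^22^{-k}|\phi|_\infty^2)$;

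**(c)** $\mathbb P\big(|\xi_k(\phi)|>C\sqrt{v(\phi)t2^{-k}}+C|\phi|_\infty t2^{-k}\big)\le2e^{-t}$.

*Proof.* Given $\mathcal F_{k-1}$, the $2^{k-1}$ summands are independent and centred. Each takes values in an interval of length $2|\phi|_\infty$. It has variance at most $v(\phi)$ and $q$-th absolute moment at most $2^q\mathcal Q|\phi|^q(X_u)$. Apply conditionally the Marcinkiewicz–Zygmund inequality for (a), Hoeffding's lemma for (b) and Bernstein's inequality for (c). For (a), use also $\mathbb E[\mu_{k-1}(\mathcal Q|\phi|^q)]=\mathbb E|\phi(Y_k)|^q$. ∎

### 5.2. Proof of Theorem 4

Write $v=v(g)$, $w=w(g)$ and $\phi=\mathcal Q(\mathcal Pg)-\nu(\mathcal Pg)$. Put $Z_u=g(\Delta_{u0})+g(\Delta_{u1})-2\mathcal Q(\mathcal Pg)(X_u)$. Then
$$\sum_{u\in\mathbb T_n}\big(g(\Delta_u)-\nu(\mathcal Pg)\big)=g(\Delta_\emptyset)-\nu(\mathcal Pg)+\sum_{u\in\mathbb T_{n-1}}Z_u+2\sum_{u\in\mathbb T_{n-1}}\phi(X_u).\tag{7}$$
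We apply Bernstein's method to the first sum on the right and Hoeffding's to the second. Treating the two sums differently is what removes the condition $\rho<1/2$.

*Step 1.* For $u\in\mathbb G_m$, the variables $Z_u$ are $\mathcal F_{m+2}$-measurable. Given $\mathcal F_m$, they are independent, centred, bounded by $4|g|_\infty$, and of variance at most $4v$. Hence, for $|\theta|<3/(4|g|_\infty)$,
$$\mathbb E\Big[\exp\Big(\theta\sum_{u\in\mathbb G_m}Z_u\Big)\Big|\mathcal F_m\Big]\le\exp\Big(\frac{2^{m+1}\theta^2v}{1-4|\theta||g|_\infty/3}\Big).$$
Condition successively along the even generations, and separately along the odd ones. By the Chernoff bound, each of the two partial sums is at most $\sqrt{8Nvt}+\frac43|g|_\infty t$ in absolute value, outside an event of probability $2e^{-t}$.

*Step 2.* Assumption 2, applied to $\mathcal Q(\mathcal Pg)$, gives $|\mathcal Q^i\phi|_\infty\le Rw\rho^i$. Let $h_r=\sum_{i=0}^r2^i\mathcal Q^i\phi$. By (6),
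$$\sum_{u\in\mathbb T_{n-1}}\phi(X_u)=h_{n-1}(X_\emptyset)+\sum_{k=1}^{n-1}2^k\xi_k(h_{n-1-k}).$$
We have $2^{-r/2}|h_r|_\infty\le Rw\sum_{i\le r}2^{-(r-i)/2}(\sqrt2\rho)^i$. Young's convolution inequality therefore gives
$$\Sigma^2:=\sum_{r=0}^{n-1}2^{n-1-r}|h_r|_\infty^2\le(1-2^{-1/2})^{-2}\,2^{n-1}R^2w^2\Gamma_n.$$
The first term satisfies $|h_{n-1}(X_\emptyset)|\le\Sigma$. By Lemma 11(b), the martingale term has Laplace transform at most $e^{\theta^2\Sigma^2}$. Thus $|\sum_u\phi(X_u)|\le\Sigma(1+2\sqrt t)$ outside an event of probability $2e^{-t}$.

*Step 3.* For $t\ge1$, the left side of (7) is consequently bounded in absolute value by
$$C\Big(\sqrt{N(v+R^2\Gamma_nw^2)t}+|g|_\infty t\Big)$$
outside an event of probability $6e^{-t}$, with $C$ absolute. For $t<1$ this statement is trivially true. Subtracting the sums over $\mathbb T_n$ and $\mathbb T_{n-1}$ gives the same statement for $\mathbb G_n$, with $2C$ and $12e^{-t}$. Finally, take $t=\kappa|\mathbb A|\delta^2/(v+R^2\Gamma_nw^2+|g|_\infty\delta)$ with $\kappa$ small. ∎

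### 5.3. Proof of Theorem 5

The next lemma, proved in the Appendix, provides one filter that cancels all the slow modes of $\mathcal Q$.

**Lemma 12.** *Under the hypotheses of Theorem 5, there is a deterministic $a^*\in\mathcal A(K_0,A_0)$ with the following property. For every bounded $\phi$ with $\nu(\phi)=0$ and every $m\ge0$, the variable $\zeta_m(\phi)=\sum_la^*_l\mu_{m+l}(\phi)$ satisfies*
$$\|\zeta_m(\phi)\|_q\lesssim2^{-m/2}|\phi|_\infty.$$
*If $W\le H$, then also $\mathbb P\big(|\zeta_m(\phi)|>C2^{-m/2}|\phi|_\infty(1+\sqrt t)\big)\le2e^{-t}$ for all $t>0$.*

Pad $a^*$ with zeros, so that $a^*\in\mathcal A(K,A)$.

*Step 1.* We show that $\hat a$ does almost as well as $a^*$. Let $E=\max_{0\le i\le K}|(a^*\star x)_i-\nu(g)|$. The criterion in (1) is at most $2E$ at $a^*$, and hence also at $\hat a$. Filters commute, so
$$\sum_ia_i^*(\hat a\star x)_i=\sum_l\hat a_l(a^*\star x)_l.$$
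The left side is within $2AE$ of $\tilde\mu_n(g)$, and the right side is within $AE$ of $\nu(g)$. Therefore $|\tilde\mu_n(g)-\nu(g)|\le3AE$.

*Step 2.* Let $\phi_g=\mathcal Qg-\nu(g)$. Then $\mu_m(g)-\nu(g)=\xi_m(g)+\mu_{m-1}(\phi_g)$. Inserting this in $E$ gives
$$|\tilde\mu_n(g)-\nu(g)|\le3A^2\sum_{m=n-2K}^n|\xi_m(g)|+3A\sum_{m=n-2K-1}^{n-K-1}|\zeta_m(\phi_g)|.\tag{8}$$
Here $2^m\asymp N$, $\nu(\phi_g)=0$, and $|\phi_g|_\infty\le2|\mathcal Qg|_\infty\le2\sqrt{v(g)}$. Part (i) follows by integrating the tail bound of Lemma 11(c) and using the moment bound of Lemma 12. Part (ii) follows from the two tail bounds and a union bound, with $t$ chosen as in Step 3 above. ∎

### 5.4. Preparation for the proofs of Theorems 7, 8 and 9

Let $x^*(k)$ be the $k$-th largest absolute value of the entries of a vector $x$.

**Lemma 13.** *Let $\xi$ be a random linear functional and $\Omega_0$ an event. Suppose that, for all bounded $g$ on $\mathcal D^d$ and all $t>0$,*
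$$\mathbb P\Big(\Omega_0\cap\Big\{|\xi(g)|>C_0\big(|g|_2\sqrt{t/N}+|g|_\infty t/N\big)\Big\}\Big)\le2e^{-t}.$$
*There is $c_0$, depending only on $C_0,p,\sigma$ and the basis, such that on $\Omega_0$, outside an event of probability $\lesssim N^{-2p}$,*
$$\frac1k\sum_{\lambda\in F}|\xi(\psi_\lambda)|\le c_0\sqrt{\frac{\log(e\bar M_j/k)}N}\qquad\text{for all }j\le J\text{ and }F\subseteq\Lambda_j\text{ with }|F|=k\ge1.$$

*Proof.* Fix $j$ and $k$, and let $\ell=\log(e\bar M_j/k)\ge1$. There are at most $(2eM_j/k)^k\le e^{2k\ell}$ functions $g=\sum_{\lambda\in F}\pm\psi_\lambda$. Each satisfies $|g|_2=\sqrt k$ and, by (W1), $|g|_\infty\lesssim M_j^{1/2}$.

Take $t=\omega k\ell$ with $\omega=2+(2\sigma+1)(2p+1)$. Since $M_j\ell\le2N$, the deviation level is $\lesssim k\sqrt{\ell/N}$. Moreover $k\ell\ge\log(e\bar M_j)\ge(\log N)/(2\sigma+1)$. The union over these functions therefore has probability at most $2N^{-2p-1}$. There are $\lesssim N$ pairs $(j,k)$. ∎

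By Lemma 11(c) and the bound $v(g)\le B|g|_2^2$, Lemma 13 applies to $\xi_m$ whenever $2^m\asymp N$, with $\Omega_0$ the whole space.

Put $s'=s-d(1/\pi-1/p)_+$. The condition $s>d/\pi$ implies
$$\alpha_d<\min\{1/2,\ s'/d\}.\tag{9}$$

**Lemma 14.** *Let $f\in\mathcal B^s_\pi(L)$ and $0\le j_1\le J+1$. Suppose that $|y_\lambda-f_\lambda|\le z_\lambda+\beta_\lambda$ for $j_1\le|\lambda|\le J$, where $z,\beta\ge0$ and $z_{[j]}^*(k)\le\tau_{j,k}$ for all these levels and all $k$. Then*
$$\Big|\sum_{j_1\le|\lambda|\le J}\hat y_\lambda\psi_\lambda-\sum_{|\lambda|\ge j_1}f_\lambda\psi_\lambda\Big|_p\lesssim r_{n,d}+\sum_{j=j_1}^JM_j^{1/2-1/p}|\beta_{[j]}|_{\ell^p}.$$

*Proof. Step 1: one level.* We omit the index $j$. We repeatedly use the inequality $(x+x')^*(k)\le x^*(\lceil k/2\rceil)+x'^*(\lceil k/2\rceil)$.

Write $y=\vartheta+\xi$ with $|\xi_\lambda|\le z_\lambda$ and $|\vartheta_\lambda-f_\lambda|\le\beta_\lambda$. Then $y^*(k)\le\vartheta^*(\lceil k/2\rceil)+\tau_{\lceil k/2\rceil}$. By (4),
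$$\hat y^*(k)\le\vartheta^*(\lceil k/2\rceil),\qquad(\hat y-y)^*(k)\le\tau_{\lceil k/2\rceil}.$$
The first bound gives
$$(\hat y-\vartheta)^*(k)\le2\vartheta^*(\lceil k/4\rceil)\le2f^*(\lceil k/8\rceil)+2\beta^*(\lceil k/8\rceil).$$
The second gives $(\hat y-\vartheta)^*(k)\le2\tau_{\lceil k/4\rceil}\le2\tau_{\lceil k/8\rceil}$. Taking the smaller of the two and summing over $k$,
$$|\hat y-f|_{\ell^p}\le16\Big(\sum_k\min\{\tau_k,f^*(k)\}^p\Big)^{1/p}+17|\beta|_{\ell^p}.$$

By (W2) and (9), the levels above $J$ contribute $\lesssim M_J^{-s'/d}\lesssim r_{n,d}$. It remains to prove $\sum_{j\le J}D_j\lesssim r_{n,d}$, where
$$D_j=M_j^{1/2-1/p}\Big(\sum_k\min\{\tau_{j,k},f_{[j]}^*(k)\}^p\Big)^{1/p}.$$

*Step 2: the case $\varepsilon_d>0$.* If $\pi>p$, Hölder's inequality lets us replace $\pi$ by $p$ in the coefficient bound, and this step does not use $s>d/\pi$. So assume $\pi\le p$. Comparison with an integral gives
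$$\sum_{1\le k\le x}\log^{p/2}(eM/k)\lesssim x\log^{p/2}(eM/x),\qquad0<x\le M.\tag{10}$$
Let $M_*=N^{d/(2s+d)}$, which is at least $N^{1/(2\sigma+1)}$.

If $M_j\le M_*$, then (10) gives $D_j\lesssim(M_j\log(eM_*/M_j)/N)^{1/2}$.

If $M_j>M_*$, then $\bar M_j=M_j$. Set
$$x=M_j(M_*/M_j)^{\pi(s/d+1/2)},\qquad t=c\big(\log(eM_j/x)/N\big)^{1/2}.$$
The Besov condition reads $|f_{[j]}|_{\ell^\pi}^\pi\le L^\pi xN^{-\pi/2}$. By (10), the terms $k\le x$ contribute $\lesssim xt^p$ to the sum in $D_j$. For $k>x$ we have $\tau_{j,k}\le t$, so these terms contribute at most $t^{p-\pi}|f_{[j]}|_{\ell^\pi}^\pi\lesssim xt^p$. Hence
$$D_j\lesssim(M_*/N)^{1/2}(M_*/M_j)^{\varepsilon_d/p}\log^{1/2}(eM_j/M_*).$$
Both ranges of $j$ sum to $\lesssim(M_*/N)^{1/2}=r_{n,d}$.

*Step 3: the case $\varepsilon_d\le0$.* Now $\pi<p$ and $\tau_{j,k}\lesssim\tau:=(\log N/N)^{1/2}$. Therefore
$$D_j\lesssim M_j^{1/2-1/p}\min\big\{\tau^{1-\pi/p}|f_{[j]}|_{\ell^\pi}^{\pi/p},\ |f_{[j]}|_{\ell^\pi}\big\}\lesssim\min\big\{\tau^{1-\pi/p}M_j^{-\varepsilon_d/p},\ M_j^{-s'/d}\big\}.$$
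The two expressions coincide when $M_j^{-(s/d+1/2-1/\pi)}=\tau$, and their common value is $\tau^{2\alpha_d}$. If $\varepsilon_d<0$, the bound decays geometrically on both sides of that level. If $\varepsilon_d=0$, each of the $O(\log N)$ terms is $\lesssim\tau^{2\alpha_d}$. ∎

For all our estimators, $|y_\lambda|\lesssim|\psi_\lambda|_\infty$, so $|\mathcal T(y)|_\infty\lesssim N$. An event of probability $\lesssim N^{-2p}$ thus contributes $\lesssim N^{-1}$ to the risk. We discard such events from now on.

Finally, for $y\in\mathcal D$, let $b_m(y)=\mu_{m-1}(\mathcal Q(\cdot,y))-\nu(y)$. For $g$ supported in $\mathcal D$,
$$\mu_m(g)=\nu(g)+\xi_m(g)+\langle b_m,g\rangle.\tag{11}$$
Apply (6), Lemma 11(a) and Assumption 2 to the function $\mathcal Q(\cdot,y)-\nu(y)$. If $\rho>1/\sqrt2$, we obtain, for every $q<\infty$,
$$\sup_{y\in\mathcal D}\|b_m(y)\|_q\lesssim\sum_{k=0}^{m-1}2^{-k/2}\rho^{m-1-k}\lesssim\rho^m.\tag{12}$$

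### 5.5. Proof of Theorem 7

Assumption 2 remains true when $\rho$ is increased, and $2^{-\alpha_1n}\lesssim r_{n,1}$. We may therefore assume $\rho\ge2^{-\alpha_1}>1/\sqrt2$.

By (11), $y_\lambda=\mu_n(\psi_\lambda)=\nu_\lambda+\xi_\lambda+b_\lambda$, where $\xi_\lambda=\xi_n(\psi_\lambda)$ and $b_\lambda=\langle b_n,\psi_\lambda\rangle$. Take $c\ge c_0+1$ and work on the event of Lemma 13. Let $j_1$ be the first level $j\le J$ with $M_j>N\rho^{2n}$, and let $j_1=J+1$ if there is none.

*Step 1: levels $j<j_1$.* Write $\hat y_\lambda-\nu_\lambda=b_\lambda+(\hat y_\lambda-y_\lambda+\xi_\lambda)$. The terms $b_\lambda\psi_\lambda$ sum to a projection of $b_n$. By (W2) and (12), they contribute $\lesssim\rho^n$ to the risk.

At level $j$, the remaining terms have $\ell^p$-norm $\lesssim(\sum_k\tau_{j,k}^p)^{1/p}$. By (W2) and (10), their total contribution is
$$\lesssim\sum_{j<j_1}\Big(\frac{M_j\log(e\bar M_j/M_j)}N\Big)^{1/2}\lesssim\rho^n+N^{-\sigma/(2\sigma+1)}\lesssim\rho^n+r_{n,1}.$$

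*Step 2: levels $j\ge j_1$.* Apply Lemma 14 with
$$z_\lambda=|\xi_\lambda|+N^{-1/2},\qquad\beta_\lambda=(|b_\lambda|-N^{-1/2})_+\le N^{1/2}b_\lambda^2.$$
By (12) and Minkowski's inequality, $\|b_\lambda\|_{2p}\lesssim\rho^n|\psi_\lambda|_1\lesssim\rho^nM_j^{-1/2}$. Therefore
$$\sum_{j=j_1}^JM_j^{1/2-1/p}\big\||\beta_{[j]}|_{\ell^p}\big\|_p\lesssim\sum_{j=j_1}^J\frac{N^{1/2}\rho^{2n}}{M_j^{1/2}}\lesssim\rho^n.\qquad∎$$

### 5.6. Proof of Theorem 8

Apply (8) with $g=\psi_\lambda$, and call the two terms on its right side $z_\lambda$ and $\beta_\lambda$.

Lemma 13, applied to each $\xi_m$, bounds the average of $z_\lambda$ over any $k$ indices of level $j$. It follows that $z^*_{[j]}(k)\le\tau_{j,k}$ once $c\ge3A^2(2K+1)c_0$.

Next, $|\phi_{\psi_\lambda}|_\infty\le2B|\psi_\lambda|_1\lesssim M_j^{-1/2}$, so Lemma 12 gives $\|\beta_\lambda\|_p\lesssim(NM_j)^{-1/2}$. Lemma 14 with $j_1=0$ now bounds the risk by a constant times $r_{n,1}+nN^{-1/2}$. The last term is negligible by (9). ∎

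### 5.7. Proof of Theorem 9

Let $f=\mathcal Q$ if $d=2$ and $f=\mathcal P$ if $d=3$. Write the points of $\mathcal D^d$ as $(x,\mathbf y)$, and let $I(x)$ be the interval of the partition that contains $x$. The following lemma is proved in the Appendix.

**Lemma 15.** *For $f\in\mathcal B^s_\pi(L)$, the function $O(x,\mathbf y)=\sup_{x'\in I(x)}|f(x',\mathbf y)-f(x,\mathbf y)|$ satisfies $|O|_p\lesssim h^{\min(s',1)}\log(1/h)$.*

*Step 1: every interval is well populated.* We may assume $\rho\ge3/4$. By (11),
$$2^{-(n-1)}N_I\ge m_0h-|\xi_{n-1}(\mathbf 1_I)|-\int_I|b_{n-1}|.$$
By Lemma 11(c), the second term exceeds $m_0h/4$ with probability at most $2e^{-c'Nh}$, for some $c'>0$. By (12) and Markov's inequality, the third term exceeds $m_0h/4$ with probability $\lesssim\rho^{nq}$, for any fixed $q$. There are $1/h\asymp N^{1/2}$ intervals. Taking $q$ large, the event
$$\Omega_0=\{N_I\ge m_0Nh/8\text{ for all }I\}\in\mathcal F_{n-1}$$
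fails with probability $\lesssim N^{-2p}$. This is the only place where ergodicity is used.

*Step 2: the noise.* On $\Omega_0$, define $\bar f(x,\mathbf y)=N_I^{-1}\sum_{u\in\mathbb U_I}f(X_u,\mathbf y)$ for $x\in I$. Given $\mathcal F_{n-1}$, the terms of (5) are independent, and their sum has mean $\langle\bar f,g\rangle$. Each term is bounded by $h|g|_\infty/N_I\le8|g|_\infty/(m_0N)$. By the Cauchy–Schwarz inequality, their total variance is at most
$$\sum_I\frac B{N_I}\int\Big(\int_Ig(x,\mathbf y)dx\Big)^2d\mathbf y\le\sum_I\frac{Bh}{N_I}\int_I\!\int g^2\le\frac{8B|g|_2^2}{m_0N}.$$
By Bernstein's inequality, Lemma 13 applies to $\xi(g)=y^{(d)}(g)-\langle\bar f,g\rangle$.

*Step 3: the bias.* Apply Lemma 14 with $j_1=0$, $z_\lambda=|\xi(\psi_\lambda)|$ and $\beta_\lambda=|\langle\bar f-f,\psi_\lambda\rangle|$. We have $|\bar f-f|\le O$. By (W2) and Lemma 15,
$$\sum_{j\le J}M_j^{1/2-1/p}|\beta_{[j]}|_{\ell^p}\lesssim n|O|_p\lesssim n^2N^{-\min(s',1)/2}.$$
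Since $d\ge2$, (9) shows that this is $o(r_{n,d})$. ∎

### 5.8. Proof of Theorem 10

In all the models below, $\mathcal Q(x,\cdot)$ dominates $1-\rho$ times the uniform law on $\mathcal D$. This Doeblin condition gives Assumption 2 with $V\equiv2$.

*Proof of (i).* Let $I_0=[0,1]$ and $I_k=(k,k+1]$ for $k\ge1$, and let $U_k$ be the uniform law on $I_k$. Set
$$\mathcal Q^{(0)}(x,\cdot)=(1-\rho)U_0+\rho U_{k+1}\quad\text{for }x\in I_k,$$
and $\mathcal Q^{(0)}(x,\cdot)=U_0$ for $x<0$. Let $\mathcal Q^{(1)}$ be the same kernel, except that $\mathcal Q^{(1)}(x,\cdot)=U_0$ for $x\in I_k$ with $k\ge n$. In both models, the two children are independent given their parent.

Generation $m$ lies in $I_0\cup\dots\cup I_m$. The transitions on which the two kernels differ are therefore never used before generation $n+1$, and $(X_u)_{u\in\mathbb T_n}$ has the same law in both models.

The invariant densities are constant on $\mathcal D$, with values $1-\rho$ and $(1-\rho)/(1-\rho^{n+1})$. Both models thus belong to $\mathcal C_1$, and their invariant densities differ by at least $(1-\rho)\rho^{n+1}$ on $\mathcal D$. The triangle inequality concludes the proof.

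*Proof of (ii).* Let $\Lambda_j'\subseteq\Lambda_j$ index the wavelets whose integral in the last variable vanishes, so that $|\Lambda'_j|\asymp M_j$. For $F\subseteq\Lambda'_j$, put $f_F=1+\gamma\sum_{\lambda\in F}\psi_\lambda$ on $\mathcal D^d$.

For $d=1,2$, let the children of a parent $x\in\mathcal D$ be independent, with density $f_F(\cdot)$ or $f_F(x,\cdot)$ respectively. For $d=3$, let their joint density be $f_F(x,\cdot,\cdot)$. The children of a parent outside $\mathcal D$ are independent and uniform on $\mathcal D$.

If $f_F\in\mathcal B^s_\pi(L)$ and $|f_F-1|_\infty\le\min(\rho,1/2)$, the model belongs to $\mathcal C'_d$, with $\mathfrak m=U_0$. Every $X_u$ then has a density bounded by $3/2$. The chain rule and the inequality $\mathrm{KL}\le\chi^2$ give
$$\mathrm{KL}(\mathbb P_F,\mathbb P_\emptyset)\le2N\gamma^2|F|.$$

- If $\varepsilon_d>0$, take $M_j\asymp N^{d/(2s+d)}$ and $\gamma=\gamma_0N^{-1/2}$. The Varshamov–Gilbert bound [17, Lemma 2.9] provides at least $2^{|\Lambda'_j|/8}$ sets $F$, together with $\emptyset$, whose pairwise symmetric differences have at least $|\Lambda'_j|/8$ elements. By (W2), the functions $f_F$ are separated in $L^p$ by $\gtrsim\gamma M_j^{1/2}\asymp r_{n,d}$.
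- If $\varepsilon_d<0$, take $M_j^{-(s/d+1/2-1/\pi)}\asymp(\log N/N)^{1/2}$ and $\gamma=\gamma_0(\log N/N)^{1/2}$. Use $\emptyset$ and all the singletons. The separation is $\gtrsim\gamma M_j^{1/2-1/p}\asymp r_{n,d}$, and $\log M_j\asymp\log N$.

In both cases $\gamma M_j^{1/2}\to0$, so $|f_F-1|_\infty\to0$. For small $\gamma_0$, each $f_F$ lies in $\mathcal B^s_\pi(L)$, and each divergence is at most $1/10$ of the logarithm of the number of alternatives. Under this last condition, [17, Theorem 2.5] states that any estimator errs by at least half the separation, with probability bounded away from zero, in one of the models. ∎

## 6. Appendix

### 6.1. Proof of Lemma 12

We use two classical facts [11, Section XI.6]. Let $T$ be a Hilbert–Schmidt operator whose nonzero eigenvalues $\lambda_i$ are repeated according to algebraic multiplicity. Then $\sum_i|\lambda_i|^2\le\|T\|_{HS}^2$. Moreover, whenever $I-zT$ is invertible, Carleman's inequality holds:
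$$\Big|\prod_i(1-z\lambda_i)e^{z\lambda_i}\Big|\,\big\|(I-zT)^{-1}\big\|\le\exp\Big(\frac{1+|z|^2\|T\|_{HS}^2}2\Big).\tag{13}$$

*Step 1: the operator.* For $g\in L^2(\mathfrak m)$ we have $|\mathcal Qg(x)|\le W(x)\|g\|_{L^2(\mathfrak m)}$. Assumption 2 gives $\mathbb E[\min(W,t)(Y_m)]\to\nu(\min(W,t))$ for every $t$, so $\nu(W)\le H$. By invariance, $|\nu(g)|\le H\|g\|_{L^2(\mathfrak m)}$. Hence $Tg=\mathcal Qg-\nu(g)$ defines a Hilbert–Schmidt operator on $L^2(\mathfrak m)$ with $\|T\|_{HS}\le2H$.

Its eigenvalues have modulus at most $\rho$. Indeed, let $T^*\eta=\bar\lambda_i\eta$ with $\eta\ne0$, and choose a bounded real $g$ with $\langle g,\eta\rangle\ne0$ in $L^2(\mathfrak m)$. For $r\ge1$,
$$|\lambda_i|^r|\langle g,\eta\rangle|=|\langle\mathcal Q^rg-\nu(g),\eta\rangle|\le H|g|_\infty\|\eta\|_{L^2(\mathfrak m)}\,\rho^r.$$
Letting $r\to\infty$ gives $|\lambda_i|\le\rho$.

*Step 2: the filter.* Let $\theta=2^{-q}$, and let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of modulus greater than $\theta/2$. Then $k\le16H^2/\theta^2\le K_0$. This list is invariant under conjugation, so
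$$a^*(t)=\prod_{i\le k}\frac{t-\lambda_i}{1-\lambda_i}=\sum_la_l^*t^l$$
is a real polynomial. Its coefficient vector belongs to $\mathcal A(K_0,A_0)$.

Let $|z|\le1/\theta$. For $i\le k$,
$$|e^{z\lambda_i}|\ge e^{-|\lambda_i|/\theta}\ge e^{-2|\lambda_i|^2/\theta^2}.$$
For $i>k$ we have $|z\lambda_i|\le1/2$, and hence
$$|(1-z\lambda_i)e^{z\lambda_i}|\ge e^{-|z\lambda_i|^2}\ge e^{-|\lambda_i|^2/\theta^2}.$$
By (13), the function $\prod_{i\le k}(1-z\lambda_i)\,(I-zT)^{-1}$ is therefore bounded in norm by $\exp(1/2+10H^2/\theta^2)$ on this disc, apart from finitely many points. Those singularities are consequently removable.

The Taylor coefficient of order $r+k$ of this function is $T^r\prod_{i\le k}(T-\lambda_i)$. Cauchy's estimate yields
$$\|T^ra^*(T)\|\lesssim\theta^r,\qquad r\ge0.$$

*Step 3: moments and tails.* Let $\nu(\phi)=0$ and $\chi=a^*(\mathcal Q)\phi$. Since $T^i\phi=\mathcal Q^i\phi$ for all $i$, we have for $r\ge1$
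$$|\mathcal Q^r\chi(x)|\le W(x)\|T^{r-1}a^*(T)\phi\|_{L^2(\mathfrak m)}\lesssim2^{-qr}W(x)|\phi|_\infty.$$
We also have $|\mathcal Q^r\chi|\le A_0|\phi|_\infty$ for all $r\ge0$. Using $\min(1,t)^q\le t$ and $\mathbb E[W(Y_i)]\le H$, we obtain
$$\|\mathcal Q^r\chi(Y_i)\|_q\lesssim2^{-r}|\phi|_\infty,\qquad r,i\ge0.\tag{14}$$
By (6),
$$\zeta_m(\phi)=\mathcal Q^m\chi(X_\emptyset)+\sum_{i=1}^m\xi_i(\mathcal Q^{m-i}\chi)+\sum_{i=m+1}^{m+K_0}\xi_i(\phi_i),$$
where $\phi_i=\sum_{l\ge i-m}a_l^*\mathcal Q^{m+l-i}\phi$ satisfies $|\phi_i|_\infty\le A_0|\phi|_\infty$. Lemma 11(a) and (14) give
$$\|\zeta_m(\phi)\|_q\lesssim|\phi|_\infty\Big(\sum_{i=0}^m2^{-i/2}2^{-(m-i)}+\sum_{i>m}2^{-i/2}\Big)\lesssim2^{-m/2}|\phi|_\infty.$$

If $W\le H$, then (14) holds in supremum norm. The first term of $\zeta_m(\phi)$ is then $\lesssim2^{-m}|\phi|_\infty$. By Lemma 11(b), the remaining martingale is sub-Gaussian with variance factor $\lesssim2^{-m}|\phi|_\infty^2$. This gives the tail bound. ∎

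### 6.2. Proof of Lemma 15

Since $s>d/\pi$, the wavelet series of $f$ converges uniformly. Hence $O\le\sum_jO_j$, where $O_j$ is the corresponding oscillation of the level-$j$ component of $f$. By (W1),
$$O_j(x,\mathbf y)\lesssim\min(1,2^jh)\,M_j^{1/2}\max_\lambda|f_\lambda|,$$
where the maximum runs over those $\lambda\in\Lambda_j$ whose support meets $I(x)\times\{\mathbf y\}$. A given $\lambda$ enters this maximum on a set of measure $\lesssim M_j^{-1}\max(1,2^jh)$.

With $\bar p=\max(p,\pi)$, it follows that
$$\begin{aligned}|O_j|_p\le|O_j|_{\bar p}&\lesssim\min(1,2^jh)\max(1,2^jh)^{1/\bar p}M_j^{1/2-1/\bar p}|f_{[j]}|_{\ell^\pi}\\&\lesssim\min(1,2^jh)\max(1,2^jh)^{1/\bar p}\,2^{-js'}.\end{aligned}$$
The levels with $2^jh\le1$ sum to $\lesssim h^{\min(s',1)}\log(1/h)$. Since $s'>d/\bar p\ge1/\bar p$, the other levels sum to $\lesssim h^{s'}$. ∎

## References

[1] F. Abramovich, Y. Benjamini, D. L. Donoho and I. M. Johnstone. *Adapting to unknown sparsity by controlling the false discovery rate.* Ann. Statist. 34 (2006).

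[2] A. Antoniadis and D. T. Pham. *Wavelet regression for random or irregular design.* Comput. Statist. Data Anal. 28 (1998).

[3] L. Birgé and P. Massart. *Gaussian model selection.* J. Eur. Math. Soc. 3 (2001).

[4] S. V. Bitseki Penda and J.-F. Delmas. *Central limit theorem for kernel estimator of invariant density in bifurcating Markov chains models.* arXiv:2106.08626.

[5] S. V. Bitseki Penda, H. Djellout and A. Guillin. *Deviation inequalities, moderate deviations and some limit theorems for bifurcating Markov chains with application.* Ann. Appl. Probab. 24 (2014), 235–291.

[6] S. V. Bitseki Penda, M. Hoffmann and A. Olivier. *Adaptive estimation for bifurcating Markov chains.* Bernoulli 23 (2017), 3598–3637. Theorem numbers refer to arXiv:1509.03119.

[7] S. V. Bitseki Penda and A. Roche. *Local bandwidth selection for kernel density estimation in bifurcating Markov chain model.* arXiv:1706.07034.

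[8] A. Cohen, I. Daubechies and P. Vial. *Wavelets on the interval and fast wavelet transforms.* Appl. Comput. Harmon. Anal. 1 (1993).

[9] R. Cowan and R. G. Staudte. *The bifurcating autoregression model in cell lineage studies.* Biometrics 42 (1986), 769–783.

[10] D. L. Donoho, I. M. Johnstone, G. Kerkyacharian and D. Picard. *Density estimation by wavelet thresholding.* Ann. Statist. 24 (1996), 508–539.

[11] N. Dunford and J. T. Schwartz. *Linear Operators, Part II.* Interscience, 1963.

[12] J. Guyon. *Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging.* Ann. Appl. Probab. 17 (2007), 1538–1569.

[13] A. Juditsky and A. Nemirovski. *Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities.* Appl. Comput. Harmon. Anal. 27 (2009).

[14] C. Lacour. *Adaptive estimation of the transition density of a Markov chain.* Ann. Inst. H. Poincaré Probab. Statist. 43 (2007), 571–597.

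[15] S. Roch and K. Rohe. *Generalized least squares can overcome the critical threshold in respondent-driven sampling.* arXiv:1708.04999.

[16] D. Shanks. *Non-linear transformations of divergent and slowly convergent sequences.* J. Math. and Phys. 34 (1955).

[17] A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
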